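\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]

\title[Hu's automatic continued fractions]{A short proof of Hu's theorems on
automatic continued fractions in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu found two families of automatic sequences, $\mathcal{P}$ and $\mathcal{G}$,
whose continued fractions are algebraic in characteristic $2$. They contain
the period-doubling and the Thue-Morse sequence respectively. We derive both
results, with the same bounds on the degree, from one short lemma on the
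matrix recursion $X_{n+1}=X_nE_nX_n$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HuHan}, Hu and Han showed that the Thue-Morse and period-doubling
continued fractions are algebraic in characteristic $2$ for particular choices
of the two partial quotients. Bugeaud and Han \cite{BH} settled the general
Thue-Morse case, and Hu and Lasjaunias \cite{HL} the general period-doubling
case. The latter result was extended in \cite{Hu1} (see also \cite{Las}), and
in \cite{Hu2} Hu placed all these examples in two families. In this article we
give a simpler proof of the theorems of \cite{Hu2}.

For the first family, take a finite word $W_0$, possibly empty, and a periodic
sequence of letters $\boldsymbol\ve$. The words
$$W_{n+1}=W_n\,\ve_n\,W_n$$
converge to a sequence $\mathcal{P}(W_0,\boldsymbol\ve)$. The empty word and
$\boldsymbol\ve=(10)^\infty$ give the period-doubling sequence.

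For the second family, take finite words $u_0$, $v_0$ and a periodic binary
sequence $\boldsymbol\Upsilon$, and put
\begin{equation}\label{eq:G}
(u_{n+1},v_{n+1})=
\begin{cases}
(u_nu_n,\;v_nv_n)&\text{if }\Upsilon_n=0,\\
(u_nv_n,\;v_nu_n)&\text{if }\Upsilon_n=1.
\end{cases}
\end{equation}
The limit of $(u_n)_n$, always assumed to be infinite, is written
$\mathcal{G}(u_0,v_0,\boldsymbol\Upsilon)$. The Thue-Morse sequence is
$\mathcal{G}(0,1,1^\infty)$. The two families are linked by the summation
operator on binary sequences,
$$\sigma(\mathbf{s})=(s_0+\cdots+s_{n-1}\bmod 2)_{n\geq0},$$
which takes the period-doubling sequence to the Thue-Morse sequence.

In \cite{Hu2} each family has its own proof. For $\mathcal{P}$, three lemmas
follow a sequence of matrices together with certain products of traces. For
$\mathcal{G}$, a noncommutative induction gives closed formulas for the
matrices attached to an arbitrary binary word, and four more lemmas are used
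to iterate these formulas and pass to the limit. Two observations replace this
work. First, in the recursion $X_{n+1}=X_nE_nX_n$ that governs $\mathcal{P}$,
a single rescaling of the $E_n$ makes $\tr(X_nE_n)=1$ for every $n$, and the
recursion becomes a summation. Second, $\mathcal{G}$ is governed by the same
recursion, with $E_n$ equal to the identity or to one fixed matrix $C$
according to the terms of $\sigma(\boldsymbol\Upsilon)$.

Several ingredients come from earlier work. The matrix $C$ and its properties
in Lemma~\ref{lem:C} appear in \cite{Hu2}, where $C$ is called $co$. Our
expansion \eqref{eq:sum} is a normalized and more general form of
\cite[Lemma~2.1]{Hu2}. When $W_0$ is empty it reduces to the series used in
\cite{HL,Hu1}, and can be seen as a case of the folding lemma of Mend\`es
France (see \cite{PS}). Splitting such a series along residue classes and
applying the Frobenius map is also done in \cite{Hu1,Hu2}. We prove everything
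that we use.

Section~\ref{sec:P} contains the lemma on the recursion and its application to
$\mathcal{P}$. In Section~\ref{sec:G} we work out the Thue-Morse case, then
treat the family $\mathcal{G}$, and end with iterated sums.

\subsection{Continued Fractions in Power Series Rings}

Let $A$ be a finite alphabet whose letters are independent indeterminates, and
let $K=\ff_2(A)$. We give $K$ the ultrametric absolute value
$|P/Q|=2^{\deg P-\deg Q}$, where $\deg$ is the total degree. The completion
$\widehat K$ contains the ring of power series in the $1/a$ $(a\in A)$ used in
\cite{Hu2}, with the same norm. For a sequence $\mathbf{s}$ over $A$, the
continued fraction $\CF(\mathbf{s})\in\widehat K$ is the limit of the
convergents
$$[s_0]=s_0,\qquad [s_0,\ldots,s_n]=s_0+1/[s_1,\ldots,s_n].$$

All matrices are $2\times2$, and a scalar also stands for the corresponding
multiple of the identity $I$. In characteristic $2$, scalar matrices have
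trace $0$, and the adjugate of $X$ is $X^*=X+\tr X$. Recall that
$$XX^*=X^*X=\det X,\qquad (XY)^*=Y^*X^*.$$
For scalars or matrices with entries of absolute value at most $1$, we write
$X\equiv Y$ if the entries of $X-Y$ have absolute value less than $1$. This
relation respects sums and products. For $a\in A$, put
$$M(a)=\begin{pmatrix}1&1/a\\1/a&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
and extend $M$ to words by $M(ww')=M(w)M(w')$. Then $M(w)\equiv\Pi$ for every
non-empty word $w$.

When $X_{11}\neq0$, let $\rho(X)=X_{21}/X_{11}$. This ratio does not change if
$X$ is multiplied by a non-zero scalar. Induction on the length of a non-empty
word $w$ gives $\rho(M(w))=1/[w]$, because $1/\rho(M(aw))=a+\rho(M(w))$. Hence
\begin{equation}\label{eq:cf}
1/\CF(\mathbf{s})=\lim_n\rho(M(w_n))
\end{equation}
for any prefixes $w_n$ of $\mathbf{s}$ whose lengths tend to infinity.

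\subsection{Main results}

The following are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{Hu2}. The
period $k\geq1$ need not be minimal.

\begin{thm}\label{thm:P}
Let $\mathbf{s}=\mathcal{P}(W_0,\boldsymbol\ve)$ be a sequence over $A$, with
$\boldsymbol\ve$ of period $k$. Then $\CF(\mathbf{s})$ is algebraic over $K$,
and its degree does not exceed $2^k$.
\end{thm}

\begin{thm}\label{thm:G}
Let $\mathbf{s}=\mathcal{G}(u_0,v_0,\boldsymbol\Upsilon)$ be a sequence over
$A$, with $\boldsymbol\Upsilon$ of period $k$ and
$\Upsilon_0+\cdots+\Upsilon_{k-1}$ even. Then $\CF(\mathbf{s})$ is algebraic
over $K$, and its degree does not exceed $2^k$.
\end{thm}

\begin{coro}\label{coro}
Let $\mathbf{s}=\mathcal{P}(W_0,\boldsymbol\ve)$ be binary, with
$\boldsymbol\ve$ of period $k$, and let $m\geq1$. Write $\sigma^m(\mathbf{s})$
over $A$ by replacing $0$ and $1$ with two letters. Then
$\CF(\sigma^m(\mathbf{s}))$ is algebraic over $K$, and its degree does not
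exceed $2^k$.
\end{coro}

\begin{rk}
The parity condition in Theorem~\ref{thm:G} says exactly that
$\sigma(\boldsymbol\Upsilon)$ has period $k$, and this is how it enters the
proof. If it fails, the theorem applies with $2k$ in place of $k$.
\end{rk}

\begin{rk}
The proofs use only that $K$ is an ultrametric field of characteristic $2$ and
that $|a|>1$ for $a\in A$. So they also apply when $K=F(z)$, with $F$ any
field of characteristic $2$, and the letters are non-constant polynomials.
\end{rk}

\section{The family $\mathcal{P}$}\label{sec:P}

Both theorems rest on the following lemma.

\begin{lem}\label{lem:main}
Let $X_0$ be a matrix over $K$, and let $(E_n)_{n\geq0}$ be a sequence of
matrices over $K$ with period $k$. Assume that
\begin{enumerate}
\item[(i)] $\tr(E_i^*E_j)=0$ for all $i,j$;
\item[(ii)] $X_0\equiv\Pi$, and for each $j$ either $E_j\equiv\Pi$ or
$E_j\equiv I$.
\end{enumerate}
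Define $X_{n+1}=X_nE_nX_n$. Then $\rho(X_n)$ converges to an element of
$\widehat K$ that is algebraic of degree at most $2^k$ over $K$.
\end{lem}

\begin{proof}
By (ii), $X_n\equiv\Pi$ for all $n$, and $\tr(X_0E_j)\equiv1$ for all $j$.
Dividing each $E_j$ by $\tr(X_0E_j)$ preserves the hypotheses and changes each
$X_n$ only by a non-zero scalar. So we may assume that $\tr(X_0E_j)=1$ for all
$j$.

For any matrices $X$ and $E$ we have $XE=\tr(XE)+E^*X^*$. Multiplying on the
right by $X$ gives
\begin{equation}\label{eq:CH}
XEX=\tr(XE)\,X+\det(X)\,E^*.
\end{equation}
Put $d_n=\det X_n$. We claim that
\begin{equation}\label{eq:sum}
X_n=X_0+d_0E_0^*+\cdots+d_{n-1}E_{n-1}^*.
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then
$\tr(X_nE_n)=\tr(X_0E_n)=1$ by (i), and \eqref{eq:CH} gives
$X_{n+1}=X_n+d_nE_n^*$, as required.

Taking determinants in the recursion, we get $d_{n+1}=\det(E_n)\,d_n^2$. Since
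$|d_0|<1$ and $|\det E_n|\leq1$, it follows that $d_n\to0$. So the series
$\xi_j=\sum_{i\geq0}d_{j+ik}$ converge. Squaring is additive and $(E_n)_n$ has
period $k$, hence
$$\xi_{j+1}=\det(E_j)\,\xi_j^2,\qquad \xi_k=\xi_0+d_0.$$
Write $\xi=\xi_0$. The first relation gives $\xi_j=\lambda_j\xi^{2^j}$ with
$\lambda_j\in K$, and the second becomes
\begin{equation}\label{eq:xi}
\lambda_k\xi^{2^k}+\xi+d_0=0.
\end{equation}
Thus $[K(\xi):K]\leq2^k$. By \eqref{eq:sum}, $X_n$ converges to
\begin{equation}\label{eq:lim}
X_\infty=X_0+\sum_{j=0}^{k-1}\lambda_j\xi^{2^j}E_j^*.
\end{equation}
As $X_\infty\equiv\Pi$, its upper left entry is non-zero, and
$\rho(X_n)\to\rho(X_\infty)\in K(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Starting from $W_1$ and shifting $\boldsymbol\ve$, we may assume that $W_0$ is
not empty. The matrices $X_n=M(W_n)$ and $E_n=M(\ve_n)$ satisfy
$X_{n+1}=X_nE_nX_n$ and condition (ii). Condition (i) holds because
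$$M(a)^*M(b)=\begin{pmatrix}1/(ab)&0\\1/a+1/b&1/(ab)\end{pmatrix}$$
has trace $0$ for all letters $a,b$. We conclude by Lemma~\ref{lem:main} and
\eqref{eq:cf}.
\end{proof}

\section{The family $\mathcal{G}$}\label{sec:G}

\subsection{An example}

The Thue-Morse sequence $\mathbf{t}=\mathcal{G}(ab,ba,1^\infty)$ shows how the
recursion arises. Nothing in the general proof depends on this example. Put
$x=1/a$, $y=1/b$, $c=1+x+y$, and
$$U=M(ab)=\begin{pmatrix}1+xy&y\\x&xy\end{pmatrix},\qquad
C=\begin{pmatrix}1&x+y\\x+y&1\end{pmatrix}.$$
Then $C^2=c^2$, and conjugation by $C$ exchanges $M(ab)$ and $M(ba)$. Start
from $X_0=U$ and take $E_n$ to be $C$ and $I$ in turn:
$$X_1=X_0CX_0=M(abba)\,C,\qquad X_2=X_1X_1=c^2M(abbabaab).$$
In the same way, every $X_{2i}$ is a non-zero multiple of the matrix of a
prefix of $\mathbf{t}$. So Lemma~\ref{lem:main} applies with $k=2$. Here
$\tr(UC)=c^2$, $\tr U=1$ and $\det U=x^2y^2$. After the rescaling,
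\eqref{eq:lim} reads $X_\infty=U+c^{-2}(\xi C+\xi^2)$, and with \eqref{eq:xi}
we obtain
$$\CF(\mathbf{t})=\frac{c^2(1+xy)+\xi+\xi^2}{c^2x+(x+y)\xi},\qquad
\xi^4=c^4(\xi+x^2y^2).$$

\subsection{Proof of Theorem \ref{thm:G}}

A matrix like $C$ is always available.

\begin{lem}\label{lem:C}
Let $U\equiv V\equiv\Pi$ be matrices over $K$ with the same trace and the same
determinant, and let $C=U+V^*$. Then $C\equiv I$, $\tr C=0$, $C^2$ is a
non-zero scalar, and conjugation by $C$ exchanges $U$ and $V$.
\end{lem}

\begin{proof}
We have $C\equiv\Pi+\Pi^*=I$ and $\tr C=\tr U+\tr V=0$. Hence $C=C^*=U^*+V$
and $C^2=\det C\neq0$. Moreover
$$CV=(U+V^*)V=UV+\det V=UV+\det U=U(U^*+V)=UC.$$
So conjugation by $C$ takes $V$ to $U$. It is an involution, because $C^2$ is
a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
We may assume that $u_0=pq$ and $v_0=qp$ for some words $p,q$. Indeed, if
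$\Upsilon_m=1$ for some $m$, we start from
$(u_{m+1},v_{m+1})=(u_mv_m,v_mu_m)$ and shift $\boldsymbol\Upsilon$, which
preserves the hypotheses. Otherwise $v_0$ plays no role, and we take
$v_0=u_0$. The word $pq$ is not empty, since $\mathbf{s}$ is infinite.

Put $U_n=M(u_n)$ and $V_n=M(v_n)$. The matrices $U_0=M(p)M(q)$ and
$V_0=M(q)M(p)$ have the same trace and determinant, so Lemma~\ref{lem:C} gives
a matrix $C$ that exchanges them by conjugation. As \eqref{eq:G} is symmetric
in $u$ and $v$, conjugation by $C$ exchanges $U_n$ and $V_n$ for every $n$.
The two cases of \eqref{eq:G} therefore merge into
$$U_{n+1}=U_nC^{\Upsilon_n}U_nC^{-\Upsilon_n}.$$

Let $\boldsymbol\eta=\sigma(\boldsymbol\Upsilon)$, so that $\eta_0=0$ and
$\eta_{n+1}=\eta_n+\Upsilon_n \bmod 2$. By the parity assumption,
$\boldsymbol\eta$ has period $k$. Define
$$X_0=U_0,\qquad E_n=C^{\eta_{n+1}},\qquad X_{n+1}=X_nE_nX_n.$$
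Each $E_i^*E_j$ is $I$, $C$ or $C^2$, and so has trace $0$. Also
$X_0\equiv\Pi$ and $E_n\equiv I$. Thus Lemma~\ref{lem:main} applies.

Write $\sim$ for equality up to a non-zero scalar factor. Since $C^2\sim I$,
exponents of $C$ matter only modulo $2$. We have $X_n\sim U_nC^{\eta_n}$ for
all $n$: this is clear for $n=0$, and if it holds for $n$, then
$$X_{n+1}\sim U_nC^{\eta_n+\eta_{n+1}}U_nC^{\eta_n}
\sim U_nC^{\Upsilon_n}U_nC^{-\Upsilon_n}C^{\eta_{n+1}}
=U_{n+1}C^{\eta_{n+1}}.$$
As $\eta_{ik}=0$, we get $\rho(X_{ik})=\rho(M(u_{ik}))$ for all $i$. By
\eqref{eq:cf}, the limit in Lemma~\ref{lem:main} is $1/\CF(\mathbf{s})$.
\end{proof}

\subsection{Sums of sequences from $\mathcal{P}$ and $\mathcal{G}$}

For completeness we deduce the corollary, by the same route as \cite{Hu2}. Let
$\mathcal{G}_k$ be the set of binary sequences
$\mathcal{G}(u_0,v_0,\boldsymbol\Upsilon)$ for which $\boldsymbol\Upsilon$ has
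period $k$ and $\Upsilon_0+\cdots+\Upsilon_{k-1}$ is even.

Bits are added modulo $2$. For a binary word $w$, let $\pi(w)$ be the sum of
its bits and $\overline w$ its complement. Let $\sigma(w)$ be the word of the
same length as $w$ whose bit of index $n$ is $w_0+\cdots+w_{n-1}$. It does not
depend on the last bit of $w$, and it is a prefix of $\sigma(\mathbf{s})$
whenever $w$ is a prefix of $\mathbf{s}$. Also
\begin{equation}\label{eq:sigma}
\sigma(ww')=
\begin{cases}
\sigma(w)\,\sigma(w')&\text{if }\pi(w)=0,\\
\sigma(w)\,\overline{\sigma(w')}&\text{if }\pi(w)=1.
\end{cases}
\end{equation}

\begin{prop}\label{prop:P}
If $\mathbf{s}=\mathcal{P}(W_0,\boldsymbol\ve)$ is binary and $\boldsymbol\ve$
has period $k$, then $\sigma(\mathbf{s})\in\mathcal{G}_k$.
\end{prop}

\begin{proof}
Put $z_n=\sigma(W_n\ve_n)=\sigma(W_n\ve_{n+1})$. For $n\geq1$ we have
$\pi(W_n\ve_n)=\ve_{n-1}+\ve_n$. Apply \eqref{eq:sigma} to
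$W_{n+1}\ve_{n+1}=(W_n\ve_n)(W_n\ve_{n+1})$. It shows that $z_{n+1}$ is
$z_nz_n$ if $\ve_{n-1}+\ve_n=0$, and $z_n\overline{z_n}$ otherwise. Hence
$$\sigma(\mathbf{s})=
\mathcal{G}\bigl(z_1,\overline{z_1},(\ve_n+\ve_{n+1})_{n\geq0}\bigr).$$
The sequence $(\ve_n+\ve_{n+1})_n$ has period $k$, and its first $k$ terms add
up to $\ve_0+\ve_k=0$.
\end{proof}

\begin{prop}\label{prop:G}
If $\mathbf{s}\in\mathcal{G}_k$, then $\sigma(\mathbf{s})\in\mathcal{G}_k$.
\end{prop}

\begin{proof}
Let $\mathbf{s}=\mathcal{G}(u_0,v_0,\boldsymbol\Upsilon)$. From \eqref{eq:G}
we get $\pi(u_1)=\pi(v_1)$, and then $\pi(u_n)=\pi(v_n)=0$ for $n\geq2$. By
\eqref{eq:sigma}, the words $\sigma(u_n)$ and $\sigma(v_n)$ also satisfy
\eqref{eq:G} for $n\geq2$. So
$\sigma(\mathbf{s})=
\mathcal{G}\bigl(\sigma(u_2),\sigma(v_2),(\Upsilon_{n+2})_{n\geq0}\bigr)$.
\end{proof}

In the setting of Corollary~\ref{coro}, the two propositions give
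$\sigma^m(\mathbf{s})\in\mathcal{G}_k$ for every $m\geq1$, and
Theorem~\ref{thm:G} finishes the proof.

\end{document}
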